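\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\hft}{\max\{h_{\mathsf{M}_d}(f_t), \log|\operatorname{Norm}\mathfrak{R}_{f_t}|\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[A short proof of a canonical height lower bound]{A short proof of the canonical height lower bound for weighted homogeneous families of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f_t(z)=F(z^e,t)$, where $e\geq 2$ and $F(X,Y)$ is a binary form over a number field $K$, divisible by neither $X$ nor $Y$. Ingram showed that
\[\hat{h}_{f_t}(z)\geq \epsilon\hft\]
whenever $z\in K$ has infinite orbit, with $\epsilon>0$ depending on $t$ only through the number of places of bad reduction. We give a short, self-contained proof which uses no Green's functions and no local dynamics. These are replaced by one inequality, obtained by pairing each root of the fourth iterate of $f_t$ with its rotation by an $e$th root of unity.
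\end{abstract}
\maketitle

\section{Introduction}

For $c\in\QQ$, a rational point with infinite orbit under $z^2+c$ has positive canonical height, and one expects this height to be at least a fixed multiple of the height of $c$. This is an instance of a conjecture of Silverman~\cite[Conjecture~4.98]{ads}. For a rational function $f$ of degree $d\geq 2$ over a number field $K$, the conjecture bounds the non-zero values of $\hat{h}_f$ on $K$ from below in terms of the height $h_{\mathsf{M}_d}(f)$ of $f$ in moduli space (for a fixed ample class) and the minimal resultant $\mathfrak{R}_f$.

Following Ingram~\cite{wh}, we call a family of polynomials \emph{weighted homogeneous} if it has the form $f_t(z)=F(z^e,t)$, with $e\geq 2$ and with $F(X,Y)$ a non-constant binary form divisible by neither $X$ nor $Y$. Thus
\[f_t(z)=az^d+\cdots+bt^{d/e},\qquad ab\neq 0,\]
is a polynomial in $z^e$. For these families Ingram proved the conjecture with a constant that depends on the number of bad places. Here $f_t$ has \emph{good reduction} at a finite place if its coefficients are integral there and $a$ is a unit. (A remark at the end shows that one may equally allow changes of coordinates.) This note gives a simpler proof of Ingram's result.

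\begin{theorem}[{Ingram \cite[Theorem~1]{wh}}]\label{th:main}
Let $f$ be a weighted homogeneous family over a number field $K$, and let $s\geq 0$. There is an $\epsilon>0$, depending only on $K$, $f$, $s$, and the choice of $h_{\mathsf{M}_d}$, such that
\[\hat{h}_{f_t}(z)\geq \epsilon\hft\]
whenever $t,z\in K$, the polynomial $f_t$ has at most $s$ places of bad reduction, and $z$ is not preperiodic for $f_t$.
\end{theorem}

The proof in~\cite{wh} passes to a monic family over an extension of $K$, estimates the local Green's functions on a region of escape, and shows that points which are slow to escape lie in small disks, whose radii depend on the multiplicities of the factors of $F$. An orbit is then thinned out one place at a time, according to whether it escapes or clusters. This is done for $d>e$, while the case $d=e$ is quoted from the earlier paper~\cite{uni}. Lower bounds in terms of $h_{\mathsf{M}_d}$ and $s$ have since been proved for all polynomials by Looper~\cite{looper}, using the moduli of annuli between level curves of Green's functions, and for all rational functions by Yap~\cite{yap}, using Arakelov-Green's functions and degenerations along ultrafilters. We do not recover those more general results, nor Yap's much better dependence on $s$. Our aim is to show how little is needed for Theorem~\ref{th:main}.

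We deduce it from a count of the points of small height.

\begin{theorem}\label{th:count}
Let $f$ be a weighted homogeneous family over a number field $K$. There is a constant $C$, depending only on $K$ and $f$, such that if $t\in K$ and $f_t$ has at most $s$ places of bad reduction, then
\[\#\left\{x\in K:\hat{h}_{f_t}(x)<\frac{1}{8e}h(t)-C\right\}\leq d^{4(s+[K:\QQ])}.\]
\end{theorem}

The idea is that if $P$ is a polynomial in $z^e$ of degree $D$, and the same root of $P$ is nearest to both $x$ and $y$, then up to a constant
\[|P(0)|\,|x-y|^D\leq\max\{|P(x)|,|P(y)|\}^2.\]
This holds for any absolute value, however large $x$ and $y$ are, and whatever the multiplicities of the roots. So there is no need to ask whether a point escapes, or to locate the roots. Taking $P$ to be the fourth iterate $f_t^4$, the product formula turns the inequality into a bound for the height of $P(0)$, and hence of $t$, in terms of the ordinary heights of $P(x)$ and $P(y)$. All families are treated together, including $z^2+t$ and those which are not monic.

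The strategy of sorting points by a nearby root of an iterate, and then applying the pigeon-hole principle and the product formula, is due to Ingram~\cite{uni,wh}, who modelled it on Silverman's work on elliptic curves~\cite{jsduke}; it is also used in~\cite{looper}. The use of the triangle inequality at a nearest root is familiar from Thue equations, and appears in~\cite{uni}. What we add is the pairing of roots which gives the inequality above, and the observation that this makes local canonical heights unnecessary. The results of~\cite{wh} on base extensions rest on different ideas, and are not considered here.

Section~\ref{sec:local} proves the inequality and records a standard bound on roots. Section~\ref{sec:proofs} sums these over all places to prove the two theorems.

\section{Local estimates}\label{sec:local}

Fix $K$, the family $f$, and an $e$th root of unity $\zeta\neq 1$ in $\overline{K}$. Let $M_K$ be the set of absolute values on $K$ extending the usual ones on $\QQ$, and extend each of them in some way to $\overline{K}$. As in~\cite{wh}, we put $r_v=r$ for archimedean $v$ and $r_v=1$ otherwise, so that $|x+y|_v\leq 2_v\max\{|x|_v,|y|_v\}$.

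\begin{lemma}\label{lem:pair}
Let $P\in\overline{K}[z^e]$ have degree $D\geq 1$ in $z$ and leading coefficient $A$, and let $v\in M_K$. If some root of $P$ is a $v$-adically nearest root to both $x\in K$ and $y\in K$, then
\[|AP(0)|_v\,|(1-\zeta)(x-y)|_v^D\leq 4_v^D\max\{|P(x)|_v,|P(y)|_v\}^2.\]
\end{lemma}

\begin{proof}
We may assume that $x$ is at least as far from the common nearest root as $y$ is. Then $|x-y|_v\leq 2_v|x-\alpha|_v$ for every root $\alpha$ of $P$. Since $\zeta\alpha$ is a root whenever $\alpha$ is, every root $\alpha$ satisfies
\begin{align*}
|x-y|_v&\leq 2_v\min\{|x-\alpha|_v,|x-\zeta\alpha|_v\},\\
|(1-\zeta)\alpha|_v&\leq 2_v\max\{|x-\alpha|_v,|x-\zeta\alpha|_v\},
\end{align*}
the second line being the triangle inequality. Hence
\[|\alpha|_v\,|(1-\zeta)(x-y)|_v\leq 4_v|x-\alpha|_v|x-\zeta\alpha|_v.\]
Multiply this over the $D$ roots, counted with multiplicity. Because $P(\zeta z)=P(z)$, the map $\alpha\mapsto\zeta\alpha$ permutes them, and we obtain
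\[|P(0)/A|_v\,|(1-\zeta)(x-y)|_v^D\leq 4_v^D|P(x)/A|_v^2.\qedhere\]
\end{proof}

For quantities depending on $v$, we write $U\ll V$ to mean $U\leq c_vV$, where the constants $c_v\geq 1$ are independent of $t$ and of the points involved, and $c_v=1$ for all but finitely many $v$. For example $2_v\ll 1$, and $1\ll|\gamma|_v\ll 1$ for any fixed $\gamma\in\overline{K}^*$. Given $t\in K$, set
\[T_v=\max\{1,|t|_v\}^{1/e}.\]
The next lemma will be used only for $n=1$ and $n=4$.

\begin{lemma}\label{lem:roots}
Fix $n\geq 1$, and let $D=d^n$. The leading coefficient of $f_t^n(z)$ does not depend on $t$, and for all $t,x\in K$ and $v\in M_K$ we have
\begin{align}
|x|_v^D&\ll\max\{T_v^D,|f_t^n(x)|_v\},\label{eq:x}\\
T_v^D&\ll\max\{1,|f_t^n(0)|_v\}.\label{eq:t}
\end{align}
\end{lemma}

\begin{proof}
Give $z$ weight $1$ and $t$ weight $e$. By induction on $n$, the part of highest weight in $f_t^n(z)$ is a non-zero constant times $F(z^e,t)^{d^{n-1}}$. Indeed, in $f_t^{n+1}=a(f_t^n)^d+\cdots+bt^{d/e}$ every term but the first has weight less than $d^{n+1}$. As $ab\neq 0$, it follows that
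\[f_t^n(z)=Az^D+b_1(t)z^{D-1}+\cdots+b_D(t),\]
with $A\in K^*$, $\deg b_i\leq i/e$, and $\deg b_D=D/e$. In particular $|b_i(t)|_v\ll T_v^i$.

Any root of $w^m+u_1w^{m-1}+\cdots+u_m$ satisfies $|w|_v\leq 2_v\max_i|u_i|_v^{1/i}$, since otherwise the first term is larger than the sum of the rest. Applied to the root $x$ of $f_t^n(w)-f_t^n(x)$, after dividing by the leading coefficient, this gives~\eqref{eq:x}. Applied in the same way to the root $t$ of $b_D(w)-f_t^n(0)$, in which only the constant term varies with $t$, it gives~\eqref{eq:t}.
\end{proof}

\section{The proofs of Theorems~\ref{th:main} and~\ref{th:count}}\label{sec:proofs}

With $n_v=[K_v:\QQ_v]/[K:\QQ]$, the height and the canonical height are
\[h(x)=\sum_{v\in M_K}n_v\log\max\{1,|x|_v\}\quad\text{and}\quad\hat{h}_{f_t}(x)=\lim_{n\to\infty}d^{-n}h(f_t^n(x)).\]
To \emph{sum} a local inequality will mean to take logarithms, multiply by $n_v$, and add over all $v$. This turns $T_v$ into $h(t)/e$, the implied constants into $O(1)$, and $|x|_v$ into $0$ for any $x\in K^*$, by the product formula. No constant implied by $O(\cdot)$ below depends on $t$, on $s$, or on the points involved.

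\begin{proof}[Proof of Theorem~\ref{th:count}]
For $w\in K$, the case $n=1$ of~\eqref{eq:x} gives $\max\{1,|w|_v\}^d\ll T_v^d\max\{1,|f_t(w)|_v\}$, which sums to
\[h(w)\leq\frac{1}{d}h(f_t(w))+\frac{1}{e}h(t)+O(1).\]
Iterating, and using $1+d^{-1}+d^{-2}+\cdots\leq 2$, we get the usual telescoping estimate (compare~\cite{cs})
\begin{equation}\label{eq:compare}
h(w)\leq\hat{h}_{f_t}(w)+\frac{2}{e}h(t)+O(1).
\end{equation}

Now let $P=f_t^4$ and $D=d^4$, and let $S$ be the set of $v\in M_K$ with $|P(0)|_v>1$. At a finite place of good reduction $P(0)$ is integral, so $\#S\leq s+[K:\QQ]$. Label each $x\in K$ by choosing, for every $v\in S$, a root of $P$ which is $v$-adically nearest to $x$. There are at most $D^{\#S}$ labels.

Suppose that $x\neq y$ have the same label. We claim that, at every place,
\begin{equation}\label{eq:key}
T_v^D|x-y|_v^D\ll\max\{1,|P(x)|_v,|P(y)|_v\}^2.
\end{equation}
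If $v\in S$, then $T_v^D\ll|P(0)|_v$ by~\eqref{eq:t}, and the claim follows from Lemma~\ref{lem:pair}, since $A$ and $1-\zeta$ are fixed and non-zero. If $v\notin S$, then $T_v\ll 1$ by~\eqref{eq:t}, and the claim follows from~\eqref{eq:x}, applied to $x$ and to $y$, and the triangle inequality.

Summing~\eqref{eq:key}, and then applying~\eqref{eq:compare} to $P(x)$ and $P(y)$, we find that
\begin{align*}
\frac{D}{e}h(t)&\leq 2h(P(x))+2h(P(y))+O(1)\\
&\leq 2D\hat{h}_{f_t}(x)+2D\hat{h}_{f_t}(y)+\frac{8}{e}h(t)+O(1).
\end{align*}
Since $D\geq 16$ we have $D-8\geq D/2$, and so
\[\max\{\hat{h}_{f_t}(x),\hat{h}_{f_t}(y)\}\geq\frac{1}{8e}h(t)-C\]
for some $C$ depending only on $K$ and $f$. The set in the theorem therefore contains at most one point with each label.
\end{proof}

To pass from $h(t)$ to the quantity in Theorem~\ref{th:main} we need a routine comparison. It is also made in~\cite{wh}, and we include a proof for completeness.

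\begin{lemma}\label{lem:proxy}
There is a constant $B>0$ such that, for all $t\in K$,
\[\hft\leq B(h(t)+1).\]
\end{lemma}

\begin{proof}
Up to a scalar and a bounded function, $h_{\mathsf{M}_d}$ is the height attached to a projective embedding of $\mathsf{M}_d$. In that embedding, the morphism $\mathbb{A}^1\to\mathsf{M}_d$ sending $t$ to the class of $f_t$ is given by fixed polynomials in $t$. This bounds the first term.

The ideal $\mathfrak{R}_{f_t}$ is defined by minimizing, prime by prime, the resultant of a normalized lift over all conjugates of $f_t$ (see~\cite[\S4.11]{ads}), so we may bound it using $f_t$ itself. The lift $(Y^df_t(X/Y),Y^d)$ has resultant $\pm a^d$, and the largest $v$-adic absolute value $H_v$ of its coefficients satisfies $H_v\ll T_v^d$. The resultant is homogeneous of degree $2d$ in the coefficients, and hence
\[\frac{\log|\operatorname{Norm}\mathfrak{R}_{f_t}|}{[K:\QQ]}\leq\sum_{v\nmid\infty}n_v\log\frac{H_v^{2d}}{|a|_v^d}\leq\frac{2d^2}{e}h(t)+O(1).\qedhere\]
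\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may take $s$ to be an integer, and $C\geq 1$ in Theorem~\ref{th:count}. Let $N=d^{4(s+[K:\QQ])}$. The $N+1$ points $z,f_t(z),\ldots,f_t^N(z)$ are distinct, and each has canonical height at most $d^N\hat{h}_{f_t}(z)$. By Theorem~\ref{th:count},
\[d^N\hat{h}_{f_t}(z)\geq\frac{1}{8e}h(t)-C.\]
If $h(t)\geq 16eC$, the right side is at least $(h(t)+1)/(32e)$.

By Northcott's theorem, only finitely many $t\in K$ remain. For each of these, \eqref{eq:compare} and Northcott's theorem show that only finitely many $z\in K$ have $\hat{h}_{f_t}(z)\leq 1$. In particular a point of canonical height zero has finite orbit, and $\hat{h}_{f_t}$ has a positive lower bound on the points of $K$ which are not preperiodic. So in all cases $\hat{h}_{f_t}(z)\geq\epsilon'(h(t)+1)$, with $\epsilon'>0$ depending only on $K$, $f$, and $s$. By Lemma~\ref{lem:proxy} we may take $\epsilon=\epsilon'/B$.
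\end{proof}

\begin{remark}
It is observed in~\cite{wh} that one need only count the finite places with $v(t)<0$ and $e\mid v(t)$, where $v(K^*)=\ZZ$. The proof above gives this too. Set aside the archimedean places and the finitely many at which some non-zero coefficient of $F$ is not a unit. Any other $v\in S$ has $v(t)<0$. If $e\nmid v(t)$, then $|x|_v\neq T_v$ for all $x\in K$, so that $|f_t(x)|_v=\max\{|x|_v,T_v\}^d$, and hence $|P(x)|_v=\max\{|x|_v,T_v\}^D$. Then~\eqref{eq:key} holds at $v$ for all $x,y\in K$, and $v$ may be left out of the labels.
\end{remark}

\begin{remark}
Theorem~\ref{th:main} remains true if a place is called bad only when no conjugate of $f_t$ over $\overline{K}$ has good reduction there, because the two conventions agree at each finite $v$ with $|a|_v=|d|_v=1$. To see this, suppose that $g=\phi^{-1}\circ f_t\circ\phi$ has good reduction at such a $v$. The M\"obius transformations with $v$-integral entries and unit determinant preserve good reduction and act transitively on $\mathbb{P}^1(\overline{K})$, so we may assume that $\phi$ fixes $\infty$, say $\phi(z)=\lambda z+\mu$. Since $f_t$ has no term in $z^{d-1}$,
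\[g(z)=a\lambda^{d-1}z^d+da\lambda^{d-2}\mu z^{d-1}+\cdots.\]
Thus $\lambda$ is a unit and $\mu$ is integral at $v$, and so $f_t=\phi\circ g\circ\phi^{-1}$ has good reduction as well.
\end{remark}

\end{document}
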